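\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Lower bounds for orthogonal trades via closed walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $B_p(k)$ for the Latin square with symbol $ki+j$, modulo an odd prime $p$, in cell $(i,j)$. An orthogonal trade is a change to $B_p(1)$ which leaves it Latin and orthogonal to $B_p(k)$. Cavenagh, Donovan and Demirkale used determinants to show that each symbol of such a trade occurs more than $\log_K p+1$ times, where $K=\min\{k,k^{-1}\}$. They deduced a lower bound on its size which for fixed $K$ has order $(\log p)^2/\log\log p$. Here we give a short, self-contained proof of both bounds by adding up the steps of a closed walk. We also observe that the explicit form of the second bound needs a restriction on $K$. Finally, the same walk shows that the size exceeds $\frac14(\log_K p)^2$, which removes the factor $\log\log p$ for fixed $K$.
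\end{abstract}

\section{Introduction and Definitions}

Fix an odd prime $p$. For $1\leq k\leq p-1$, let $B_p(k)$ be the Latin square on $\Z_p$ with symbol $ki+j$ in cell $(i,j)$, and put $B_p=B_p(1)$. Any two of these squares are orthogonal: when they are superimposed, each ordered pair of symbols appears exactly once. Cavenagh, Donovan and Demirkale \cite{CDD} asked how little $B_p$ can be altered if it is to remain Latin and orthogonal to a given $B_p(k)$. Figure~\ref{fig} shows one of their constructions, with the new symbols written as subscripts.

\begin{figure}[ht]
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
0_1&1_2&2_3&3_4&4_5&5_6&6_0\\ \hline
1_3&2_4&3_5&4_6&5_0&6_1&0_2\\ \hline
2&3&4&5&6&0&1\\ \hline
3_0&4_1&5_2&6_3&0_4&1_5&2_6\\ \hline
4&5&6&0&1&2&3\\ \hline
5&6&0&1&2&3&4\\ \hline
6&0&1&2&3&4&5\\ \hline
\end{array}
$$
\caption{A change to $B_7$ which keeps it orthogonal to $B_7(3)$}
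\label{fig}
\end{figure}

We identify a Latin square with its set of (row, column, symbol) triples. If $L\neq B_p$ is a Latin square on $\Z_p$, then $T=B_p\setminus L$ is a {\em Latin trade} in $B_p$, with {\em disjoint mate} $T'=L\setminus B_p$. Thus $T$ and $T'$ are non-empty, fill the same cells and disagree in each of them. If moreover $L$ is orthogonal to $B_p(k)$, where $2\leq k\leq p-1$, then $T$ is an {\em orthogonal trade of index} $(1,k)$. Nothing is gained by starting from another square $B_p(\ell)$, since renaming row $i$ as $\ell i$ turns it into $B_p$ and permutes the family.

Throughout, $K=\min\{k,k^{-1}\}$, where $k^{-1}$ is the inverse of $k$ modulo $p$ taken in $\{2,\dots,p-1\}$. Logarithms with no base are natural. The next lemma contains all that we need from the definitions.

\begin{lemma}\label{basic}
Let $s$ be a symbol of a Latin trade $T$ in $B_p$.
\begin{enumerate}
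\item[{\rm (a)}] The cells holding $s$ in $T$ and the cells holding $s$ in $T'$ meet the same rows and the same columns, once each. If $T$ is orthogonal of index $(1,k)$, they also cover the same symbols of $B_p(k)$, once each.
\item[{\rm (b)}] If $T$ is orthogonal of index $(1,k)$, its transpose is orthogonal of index $(1,k^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both $B_p$ and $L$, the cells holding $s$ meet each row and each column once. In the orthogonal case they also cover each symbol of $B_p(k)$ once. Deleting the cells common to the two sets gives (a). For (b), $B_p$ is symmetric, and the transpose of $B_p(k)$ is $B_p(k^{-1})$ with its symbols multiplied by $k$.
\end{proof}

Transposing does not change how often a symbol occurs, so in all proofs we may take $k=K$.

The main results of \cite{CDD} (Theorems 3.4 and 3.5 of the arXiv version) state that in an orthogonal trade $T$ of index $(1,k)$ each symbol occurs more than $\log_K p+1$ times, and that
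\begin{equation}\label{size}
|T|>\frac{\log p\,\log_K p}{\log\log_K p}.
\end{equation}
We prove the first statement for every $k$. We prove (\ref{size}) for $K<\sqrt p$, as a case of a bound valid for every $k$. This is exactly the range in which the argument of \cite{CDD} gives (\ref{size}). Some restriction is necessary, because (\ref{size}) is false for $k=p-1$; see the end of Section~\ref{main}. None of our proofs relies on a result from the literature.

\section{Closed walks and Latin trades in $B_p$}

This section contains the lemma on which all the bounds rest, and its application to ordinary Latin trades.

Let $D$ be a finite digraph whose vertex set is a non-empty subset of $\Z_p$. Parallel arcs are allowed, but loops are not. The {\em step} of an arc from $x$ to $y$ is $y-x\in\Z_p$. We call $D$ {\em centred} if at each vertex $x$:
\begin{enumerate}
\item[(C1)] the in-degree and the out-degree are the same positive integer $d(x)$;
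\item[(C2)] the steps of the arcs leaving $x$ sum to $0$.
\end{enumerate}
List the arcs leaving $x$ in any order. Let $P(x)$ be the set of sums of the steps of the first $i$ arcs in the list, for $0\leq i<d(x)$.

\begin{lemma}\label{walk}
Let $z$ be a vertex of a centred digraph. Then every element of $\Z_p$ has the form $\sum_{x\neq z}a_x$ with $a_x\in P(x)$. In particular, $p\leq\prod_{x\neq z}d(x)$.
\end{lemma}

\begin{proof}
Fix an arc from $z$ to some vertex $w$. Walk from $z$ by the following rule: always leave $z$ along this arc, and on successive visits to any other vertex take the arcs in its list in turn, starting again when the list runs out.

Each excursion from $z$ returns to $z$. Otherwise it repeats an arc; stop just before the first repetition, at a vertex $x\neq z$. The excursion has already left $x$ along all $d(x)$ arcs. So it has entered $x$ at least $d(x)+1$ times along distinct arcs, contrary to (C1).

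After $j$ excursions the walk is closed, so its steps sum to $0$. The steps from $z$ contribute $j(w-z)$. The steps from $x\neq z$ contribute an element $a_x$ of $P(x)$, since each complete pass through the list contributes $0$ by (C2). Hence
$$j(z-w)=\sum_{x\neq z}a_x .$$
As $z\neq w$ and $p$ is prime, the left side takes every value in $\Z_p$.
\end{proof}

\begin{lemma}\label{latin}
Let $T$ be a Latin trade in $B_p$ in which symbol $s$ occurs $d(s)$ times, and let $z$ be one of its symbols. Then $p\leq\prod_{s\neq z}d(s)$, the product being over the other symbols of $T$.
\end{lemma}

\begin{proof}
Take the symbols of $T$ as vertices. For each $(r,c,s)\in T'$, draw an arc from $s$ to $r+c$, the symbol of $T$ in that cell. There are no loops, and by Lemma~\ref{basic}(a) each $s$ has in-degree and out-degree $d(s)$. The same lemma shows that the steps from $s$ sum to
$$\sum_{(r,c,s)\in T'}(r+c-s)=\sum_{(r,c,s)\in T}(r+c-s)=0 .$$
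Now apply Lemma~\ref{walk}.
\end{proof}

Inequalities of this kind are known. The logarithmic lower bound for Latin trades in $B_p$ is due to Dr\'apal and Kepka \cite{DK}. The proofs in \cite{Cav,CDD} reach such products by showing that a determinant is non-zero, divisible by $p$ and at most the product of the diagonal entries. The first of these steps uses a theorem on diagonally dominant matrices and a reduction to the irreducible case. Lemma~\ref{walk} replaces all three.

The walking rule is the Eulerian walker, or rotor walk, of Priezzhev, Dhar, Dhar and Krishnamurthy \cite{PDDK}; see \cite{HLMPPW} for its connection with determinants and the sandpile group. The proof that it returns is the familiar argument for Euler tours. The cancellation of complete passes is the device by which Holroyd and Propp \cite[Proposition 13]{HP} estimate hitting probabilities. Here it is used modulo $p$, in order to count.

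The closest argument without determinants that we know is that of Bedert \cite[Section 4]{Bed}. He considers sets in $\Z_p$ in which each element is the midpoint of two others, and shows that the subset sums of some translate cover $\Z_p$. This gives the case $K=2$ of Theorem~\ref{each} below; a linear-algebraic proof of the resulting bound is in \cite[Appendix B]{HY}. Bedert passes to a minimal subset, proves that it is strongly connected and maximises a weight function. Condition (C1) allows us to do without these steps.

\section{The size of an orthogonal trade}\label{main}

We now apply Lemma~\ref{walk} to a single symbol of an orthogonal trade (Theorem~\ref{each}), and combine the result with Lemma~\ref{latin} to bound the whole trade (Theorem~\ref{all}).

Let $T$ be an orthogonal trade of index $(1,k)$, and let $R$ be the set of rows in which $T$ contains a given symbol $s$. For $r\in R$, let $(r,c)$ be the cell of row $r$ holding $s$ in $T'$, and define $\delta_r\in\Z_p$ by
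\begin{equation}\label{delta}
r+c=s+(k-1)\delta_r .
\end{equation}
Since $T$ and $T'$ disagree in this cell, $\delta_r\neq0$. The cells of row $r$ holding $s$ are placed as follows.
$$
\begin{array}{c|c|c}
 & \text{column} & \text{symbol of }B_p(k)\\ \hline
\text{in }T & s-r & s+(k-1)r\\
\text{in }T' & s-(r-(k-1)\delta_r) & s+(k-1)(r+\delta_r)
\end{array}
$$
By Lemma~\ref{basic}(a), the maps $r\mapsto r-(k-1)\delta_r$ and $r\mapsto r+\delta_r$ are therefore permutations of $R$. (They are called $\phi$ and $\phi'$ in \cite{CDD}.)

Define a digraph $D_s$ on $R$ by drawing, from each $r$, first $k-1$ arcs to $r+\delta_r$ and then one arc to $r-(k-1)\delta_r$. There are no loops, and the steps from $r$ sum to $0$. Both maps are permutations, so every in-degree and out-degree is $k$. Thus $D_s$ is centred, with
\begin{equation}\label{P}
P(r)=\{0,\delta_r,2\delta_r,\dots,(k-1)\delta_r\}.
\end{equation}

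For example, in Figure~\ref{fig} we have $R=\{0,1,3\}$ and $(\delta_0,\delta_1,\delta_3)=(3,6,5)$. With $z=0$ and $w=1$, the first six excursions are $010$, $010$, $01310$, $010$, $01310$, $010$. They express $6,5,4,3,2,1$ in turn as sums from $P(1)=\{0,6,5\}$ and $P(3)=\{0,5,3\}$.

\begin{theorem}\label{each}
Each symbol of an orthogonal trade of index $(1,k)$ occurs in it more than $\log_K p+1$ times.
\end{theorem}

\begin{proof}
Take $k=K$. Lemma~\ref{walk} applied to $D_s$ gives $p\leq K^{|R|-1}$. Equality is impossible, as $p$ is prime and $K<p$.
\end{proof}

\begin{theorem}\label{all}
Let $T$ be an orthogonal trade of index $(1,k)$ and let $\mu=\lceil\log_K p\rceil+1$. Then
$$|T|>\frac{\mu}{\log\mu}\,\log p .$$
In particular, if $K<\sqrt p$ then
$$|T|>\frac{\log p\,\log_K p}{\log\log_K p}.$$
\end{theorem}

\begin{proof}
The function $f(x)=x/\log x$ decreases on $(1,e]$ and increases on $[e,\infty)$. By Theorem~\ref{each}, each symbol $s$ of $T$ occurs $d(s)\geq\mu\geq3$ times, so $\log d(s)\leq d(s)/f(\mu)$. Lemma~\ref{latin} now gives
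$$\log p\leq\sum_{s\neq z}\log d(s)\leq\sum_{s\neq z}\frac{d(s)}{f(\mu)}<\frac{|T|}{f(\mu)} .$$
If $K<\sqrt p$, then $2<\log_K p<\mu$ and $\mu\geq4$. Since $f(2)=f(4)$, the maximum of $f$ on $[2,\mu]$ is $f(\mu)$, so $f(\mu)\geq f(\log_K p)$.
\end{proof}

In \cite{CDD}, inequality (\ref{size}) is stated with no condition on $K$. Its proof there ends, as ours does, with the monotonicity of $f$. That step fails when $K>\sqrt p$, for then $\mu=3$ and $f(3)<f(2)<f(\log_K p)$.

In fact the unrestricted statement is false. Let $p\geq5$ and $k=K=p-1$. Exchanging two symbols throughout $B_p$ gives an orthogonal trade of size $2p$. On the other hand,
$$0<\log\log_K p<\log_K p-1=\frac{\log(1+1/K)}{\log K}<\frac{1}{K\log K},$$
so the right side of (\ref{size}) exceeds $(p-1)(\log p)^2$, which is greater than $2p$. We do not know whether (\ref{size}) holds for $\sqrt p<K<p-1$. The first inequality of Theorem~\ref{all} applies there too.

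\section{A stronger bound for small $K$}

So far we have only counted the sums in Lemma~\ref{walk}. If a trade has few symbols, many of the $\delta_r$ are equal and many of these sums coincide. This gives the following bound, which is stronger than (\ref{size}) whenever $\log_K p>K^4$. For fixed $K$ the gain is a factor of order $\log\log p$.

\begin{theorem}\label{square}
Every orthogonal trade $T$ of index $(1,k)$ satisfies
$$|T|>\tfrac14(\log_K p)^2 .$$
\end{theorem}

\begin{proof}
Take $k=K$. Suppose that $T$ has $n$ symbols and that a least frequent one, $s$, occurs $m$ times, so that $|T|\geq mn$. By (\ref{delta}), each $s+(k-1)\delta_r$ is a symbol of $T$ other than $s$. So the $\delta_r$ take $v<n$ distinct values, say with multiplicities $m_1,\dots,m_v$, whose sum is $m$.

By Lemma~\ref{walk} and (\ref{P}), every element of $\Z_p$ is a combination of these $v$ values in which the $i$th coefficient is an integer between $0$ and $(k-1)m_i$. Hence
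$$p\leq\prod_{i=1}^v\bigl(1+(k-1)m_i\bigr).$$
Bernoulli's inequality gives $k^{\sqrt{m_i}}\geq1+(k-1)\sqrt{m_i}$. Squaring shows that the $i$th factor is at most $k^{2\sqrt{m_i}}$. By the Cauchy--Schwarz inequality,
\[
\log_k p\leq2\sum_{i=1}^v\sqrt{m_i}\leq2\sqrt{vm}<2\sqrt{|T|}.\qedhere
\]
\end{proof}

\end{document}
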